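\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\vec#1{{\bf #1}}
\def\m{\vec{m}}
\def\ez{\vec{e}_z}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cH{{\cal H}}\def\cJ{{\cal J}}
\def\cL{{\cal L}}\def\cR{{\cal R}}\def\cS{{\cal S}}\def\cT{{\cal T}}
\def\Re{\mathop{\rm Re}}\def\Im{\mathop{\rm Im}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Existence, Threshold and Stability of Dynamic Domains\\ in Strongly Driven Ferromagnetic Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic domains are studied in the Landau-Lifshitz equation for a film with anisotropy $K$, driven by a rotating field of amplitude $h$. With $\gamma$ the rescaled pump frequency, we prove that a phase-locked domain wall exists whenever $\gamma\le h<\sqrt{K^2+\gamma^2}$. No parameter is assumed small. For $\gamma\le K/16$, which includes the published simulations, the lower critical field $h_{c3}$ lies between $3\gamma/5$ and $2\gamma/3$. For small $\gamma/K$ it is a fold at $(2\gamma/\pi)[1+O(\gamma^2/K^2)]$. In this regime we also prove that stripe domains in a large film are nonlinearly stable against two-dimensional perturbations, under an asymptotically sharp condition on the frequency.
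\end{abstract}
\maketitle

\section{Introduction}

Uniform precession in a pumped ferromagnet loses stability above a threshold amplitude \cite{Suhl}. Far beyond it, simulations show domain patterns that are at rest in the frame of the pump \cite{Elmer,Plefka1}. The walls of such dynamic domains were first treated by a formal multiple-scale expansion, for a sphere with weak easy-plane anisotropy \cite{Plefka2}.

Mayes, Plefka and Sauermann \cite{MPS} simulated an easy-axis film and found stripes and bubbles in a window $h_{c3}<h<h_{c4}$ of pump amplitudes. An ansatz without walls gave them the magnetization inside the domains and the value of $h_{c4}$. It gave no lower bound $h_{c3}$, and it could not decide whether a full solution exists or is stable. They refer to the thesis \cite{Mayes} for a treatment of the wall.

Locking of a wall to an oscillating field has since been described with collective coordinates \cite{YanWang,Kim}. For a rigid Bloch wall, balancing the pump torque against damping suggests a threshold $2\gamma/\pi$, as for the driven damped soliton of Kaup and Newell \cite{KN}. We have not been able to consult the full text of \cite{Mayes}, and we claim no priority for this leading-order value or for the picture of a saddle-node bifurcation. The closest rigorous results known to us concern nanowires without a rotating pump. Travelling walls exist near the static wall in a transverse field \cite{LRS} (see also \cite{Goussev}), and walls are stable in zero or weak axial fields \cite{CL,CI}.

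The present work goes beyond these in three ways. It proves existence without perturbation theory, it encloses $h_{c3}$ in explicit bounds that apply to the simulated parameters, and it proves stability of the complete stripe state. The main tool is a monotonicity identity which holds although the stationary problem is not variational.

Section II introduces the model and Sec.~III states the results. Existence and the threshold are treated in Sec.~IV, and Sec.~V concludes. The stability proofs are in the Appendix.

\section{Landau-Lifshitz Equation}

We use the model of \cite{MPS}, a film of side $L$ with periodic boundary conditions. In the rotating frame, with $|\m|=1$,
\begin{align}
\partial_t\m&=-\m\times(\vec h_{\rm eff}-\omega\ez)-\Gamma\,\m\times(\m\times\vec h_{\rm eff}),\label{ll}\\
\vec h_{\rm eff}&=H\ez+h\vec e_x+J\nabla^2\m-\overline m_z\ez+Km_z\ez .\nonumber
\end{align}
The bar is the average over the film, and $h,J,K,\Gamma,\omega>0$. We set
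\[
\gamma=\frac{\Gamma\omega}{1+\Gamma^2},\quad \delta=H-\frac{\omega}{1+\Gamma^2},\quad
f=\frac hK,\quad g=\frac\gamma K,\quad \nu=\frac g\Gamma,\quad b=\frac{\delta-\overline m_z}{K},
\]
and measure lengths in units of $\sqrt{J/K}$ and times in units of $1/[K(1+\Gamma^2)]$. With $\Pi$ the projection orthogonal to $\m$, the Gilbert form of (\ref{ll}) is
\begin{equation}\label{gil}
(\Gamma+\m\times)\,\partial_t\m=\Pi\left[\nabla^2\m+f\vec e_x+(b+m_z)\ez+g\,\m\times\ez\right].
\end{equation}
Write $(X,Y,Z)=(m_x,-m_y,m_z)$, $w=X+iY$ and $\lambda=1-ig$, and identify $\m$ with $(w,Z)$. Stationary states that depend on one coordinate $x$ satisfy
\begin{equation}\label{ode}
w''=Uw+\lambda w-f,\qquad Z''=UZ-b,\qquad U=-|\m'|^2-|w|^2+fX+bZ .
\end{equation}
Solutions exist for all $x$, because $|\m'|$ has a bounded derivative.

The two domains of \cite{MPS} are the constant solutions with $b=0$,
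\[
\m_\pm=(w_0,\pm Z_0),\qquad w_0=f/\lambda,\qquad Z_0=\sqrt{1-s^2},\qquad s=|w_0|=h/h_{c4},
\]
where $h_{c4}=\sqrt{K^2+\gamma^2}$. Throughout, $h<h_{c4}$.

\section{Dynamic Domain States}

\subsection{Wall Structure}

A {\it wall} is a solution of (\ref{ode}) on the whole line with $b=0$ for which $Z$ has the sign of $x$. It is {\it symmetric} if $w$ is even and $Z$ is odd. We define $h_{c3}$ as the infimum of the amplitudes at which a wall exists. A {\it stripe} is a stationary solution of (\ref{ll}) on the film that depends on $x$ only and has two sign changes of $Z$ per period.

\begin{theorem}\label{t1}
Let $K,\gamma>0$ be arbitrary. Every wall tends exponentially to $\m_\pm$ as $x\to\pm\infty$. A symmetric wall exists for every $h$ with $\gamma\le h<h_{c4}$, and $h_{c3}<\gamma$. For these $h$ and $\delta=0$, every sufficiently large film has a stripe.
\end{theorem}

\begin{theorem}\label{t2}
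Let $\gamma\le K/16$. The existence statements of Theorem~\ref{t1} hold for all $\frac23\gamma\le h<h_{c4}$. For $h\le\frac35\gamma$ there is no wall, symmetric or not.
\end{theorem}

The simulations of \cite{MPS} use $K=5$, $\omega=3$, $\Gamma=0.1$, so that $\gamma=0.297$. Theorem~\ref{t2} gives a wall for all $0.199\le h\le5.008$, and
\[
0.178<h_{c3}<0.199 .
\]
The window observed there runs from about $0.2$ to about $5$.

\subsection{Stripes and Their Stability}

\begin{theorem}\label{t3}
For every $\varepsilon\in(0,1)$ there is $g_0>0$ such that the following holds for $\gamma\le g_0K$.

(a) $h_{c3}=(2\gamma/\pi)[1+O(\gamma^2/K^2)]$. A smooth branch of symmetric walls runs from a nondegenerate fold at $h_{c3}$ to $h=(1-\varepsilon)h_{c4}$. Just above $h_{c3}$ there is exactly one other wall, and it is linearly unstable.

(b) Let $\nu\le1-\varepsilon$ and $h_{c3}<h\le(1-\varepsilon)h_{c4}$. The linearization about the wall on this branch has no spectrum in the closed right half-plane, at any wavenumber $k$ along the wall, except for the translation mode at $k=0$.

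(c) If also $|\delta|<Z_0$, every sufficiently large film has a stripe. Its up domain occupies the fraction $q=\frac12(1+\delta/Z_0)$, up to an error exponentially small in $L$. The stripe is stable under the nonlinear two-dimensional dynamics (\ref{ll}), and every solution starting close to it converges exponentially to one of its translates.
\end{theorem}

Closeness is measured in $W^{2-2/p}_p$ with $p>4$. The condition $\nu<1$ means $\omega<(1+\Gamma^2)K$; in \cite{MPS}, $\nu=0.59$. It cannot be relaxed, since for $\nu>1$ and small $h/K$ the domain $\m_-$ is itself unstable (Sec.~\ref{homo}).

\section{Analytical Investigation}

\subsection{Domain Solution}

We first show that the sign of $Z$ alone forces a solution into a domain. As for harmonic maps into a hemisphere \cite{JK}, the idea is to divide by the height.

\begin{lemma}\label{l1}
Let $\m$ solve (\ref{ode}) with $b=0$. Suppose $Z=a\zeta$, where $a\ge0$, $\zeta''=U\zeta$ and $\zeta>0$ on $(0,\infty)$. Then $a>0$, and $\m-\m_+$ and $\m'$ decay exponentially as $x\to\infty$. The bounds are uniform for bounded $g$ and for $s$ bounded away from $1$.
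\end{lemma}

{\it Proof.} Put $N=w-Zw_0/Z_0$ and $D=w'-w\zeta'/\zeta$. Then
\[
N'=D+(\zeta'/\zeta)N,\qquad D'=\lambda(w-w_0)-(\zeta'/\zeta)D ,
\]
so $(\overline ND)'=|D|^2+\lambda\overline N(w-w_0)$. From $|\m|=|\m_+|=1$ we have
\[
Z_0\Re[\overline N(w-w_0)]=(Z+Z_0)(1-\m\cdot\m_+).
\]
Since $\Re(1/\lambda)=|\lambda|^{-2}$, the function $V=-\Re(\overline ND/\lambda)$ obeys
\begin{equation}\label{mono}
-V'=\frac{|D|^2}{|\lambda|^2}+\frac{Z+Z_0}{2Z_0}\,|\m-\m_+|^2 .
\end{equation}
Now $Z_0|N|\le|\m\times\m_+|\le\min(1,|\m-\m_+|)$ and $|V|\le|N||D|/|\lambda|$. Therefore
\[
-V'\ge Z_0^2V^2\qquad\text{and}\qquad -V'\ge\sqrt2\,Z_0|V| .
\]
By the first inequality a negative $V$ would diverge at a finite $x$. Hence $0\le V\le1/(Z_0^2x)$. The second gives $V\le Z_0^{-2}e^{-\sqrt2Z_0(x-1)}$ for $x\ge1$.

Since $\m'-(\zeta'/\zeta)\m=(D,0)$, we have $|D|^2=|\m'|^2+(\zeta'/\zeta)^2$. Thus (\ref{mono}) bounds the squared $H^1(x,\infty)$ norm of $\m-\m_+$ by a multiple of $V(x)$. The pointwise decay of $\m-\m_+$ follows, and then that of $\m'$ from $\big||\m'|'\big|\le|\lambda||w-w_0|$. In particular $Z\to Z_0$, so $a>0$. \hfill$\square$

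If $(w,Z)(x)$ is a wall, so is $(w,-Z)(-x)$. Lemma~\ref{l1} therefore proves the first claim of Theorem~\ref{t1}.

\subsection{Wall Solution}\label{shoot}

We use topological shooting in the manner of Wa\.zewski \cite{Waz}. Solve (\ref{ode}) with $b=0$, together with $\zeta''=U\zeta$, from the data
\[
w=e^{i\Psi},\quad w'=0,\quad Z=0,\quad Z'=a,\quad \zeta=0,\quad \zeta'=1\qquad\text{at }x=0 .
\]
The parameters range over the rectangle $\cR=\{0\le a\le A,\ |\Psi|\le\pi/2\}$. By uniqueness, $Z=a\zeta$ and the solution is symmetric.

Let $x_e\le\infty$ be the first positive zero of $\zeta$. If $x_e=\infty$, Lemma~\ref{l1} shows that we have a wall. Otherwise the zero is simple, so the exit point $w_e=w(x_e)$ lies on the unit circle and depends continuously on all parameters. We examine the edges of $\cR$, first for $f>g$.

(i) $a=A$. On the scale $1/a$ the solution tends to a great circle through the pole as $a\to\infty$. So for large $A$, $x_e$ is finite and $w_e$ is close to $-e^{i\Psi}$, uniformly in $\Psi$ and in $f\le|\lambda|$.

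(ii) $\Psi=\pm\pi/2$. Here $X(0)=X'(0)=0$ and $X''(0)=\pm g-f<0$. Equation (\ref{ode}) gives
\begin{equation}\label{XZ}
\left[\zeta^2(X/\zeta)'\right]'=\zeta\,(X+gY-f),
\end{equation}
which is negative while $X<0$. Hence $X/\zeta$ decreases and $X<0$ on $(0,x_e)$. As $\Re w_0>0$, Lemma~\ref{l1} forces $x_e<\infty$, and $\Re w_e\le0$.

(iii) $a=0$. Lemma~\ref{l1} gives $x_e<\infty$. Here $w=e^{i\psi(x)}$ with $\psi$ continuous and $\psi(0)=\Psi$. By (ii), as $\Psi$ runs from $-\pi/2$ to $\pi/2$, the angle $\psi(x_e)$ runs from $[-3\pi/2,-\pi/2]$ to $[\pi/2,3\pi/2]$.

On the edges (i) and (ii), $w_e\ne1$, so its argument can be continued inside $(0,2\pi)$. Thus $w_e$ winds once around the circle along $\partial\cR$. It cannot extend continuously to $\cR$, so $x_e=\infty$ at an interior point. This is a symmetric wall.

Now lower $f$. The edges (i) and (iii) never carry a wall. The winding number therefore persists {\it as long as no symmetric wall has $w(0)=\pm i$}. At $f=g$ and $a>0$, the equation $X''=(U+1)X+g(Y-1)$ has a negative source on $(0,x_e)$. Hence $X<0$ for small $x$, and (ii) still excludes such a wall. The winding number is thus nonzero at $f=g$ and, by continuity, slightly below. In particular $h_{c3}<\gamma$.

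For the stripe, let $L/4$ exceed the maximum of $x_e$ on $\partial\cR$. Evaluate $\zeta w'-w\zeta'$ at $x=\min(x_e,L/4)$. This function is continuous on $\cR$, and it equals $|\zeta'|w_e\neq0$ whenever $x_e\le L/4$. By the winding number it has an interior zero. There $x_e>L/4$ and $D(L/4)=0$, so $\m'(L/4)=0$. Reflection at $\pm L/4$ gives an $L$-periodic solution with $\overline m_z=0$, which solves (\ref{ll}) for $\delta=0$. This proves Theorem~\ref{t1}.

\subsection{Lower Bound}

Let $f\le g\le1/16$ and consider a wall on $x\ge0$. Write $w=\rho e^{i\psi}$, $\rho=\sin\theta$, $Z=\cos\theta$ and $r=|w-w_0|$. Introduce the spin current $j=YX'-XY'=-\rho^2\psi'$. From (\ref{ode}),
\begin{align}
\theta''&=\cos\theta\,[\rho(1+\psi'^2)-f\cos\psi]\ge(\rho-f)\cos\theta,\label{th}\\
j'&=g\rho^2-fY=gr^2-\Im[\lambda\overline w_0(w-w_0)].\label{cur}
\end{align}
By (\ref{th}), $\theta$ is strictly convex where $\rho>f$, while $\rho\to s<f$. So $\rho$ decreases strictly until it reaches $f$, and it never exceeds $f$ again. Multiplying (\ref{th}) by $\theta'$ and integrating up to that point gives
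\begin{equation}\label{speed}
-\theta'\ge\rho-f\qquad\text{where }\rho\ge f .
\end{equation}
Let $x_1$ be the point where $\rho=0.6$. Then $x_1\le\arccos(0.6)/(0.6-f)<1.73$.

\subsubsection{No wall for $f\le3g/5$}

Here $s\le f\le0.0375$, and (\ref{cur}) gives $j'\ge g\rho(\rho-0.6)$ and $j'\ge gr(r-0.6)$. We use the first bound in the core $x<x_1$ and the second in the tail.

In the tail let $\alpha$ be the angle between $\m$ and $\m_+$. Then $\alpha\le\arcsin0.6+\arcsin s<0.682$. Write $\m=\m_+\cos\alpha+\vec e\sin\alpha$, with $\vec e$ a unit vector orthogonal to $\m_+$. The in-plane part of $\vec e$ has length between $Z_0$ and $1$, so
\[
0.985\le Z_0-s\tan\tfrac\alpha2\le\frac r{\sin\alpha}\le1+s\tan\tfrac\alpha2\le1.015 .
\]
Differentiating $\cos\alpha=\m\cdot\m_+$ twice gives
\[
\alpha''=(|\m'|^2-\alpha'^2)\cot\alpha+\frac{\Re[\lambda(w-w_0)\overline{(w\cos\alpha-w_0)}]}{\sin\alpha}
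\ge r^2\cot\alpha-fr\tan\tfrac\alpha2\ge0.95\sin\alpha\cos\alpha .
\]
Thus $\alpha$ is convex and decreases to zero, and integration gives $-\alpha'\ge0.97\sin\alpha$. Consequently
\begin{equation}\label{tail}
-\frac1g\int_{x_1}^\infty j'\,dx\le\frac{1.015}{0.97}\int_0^{\pi/2}(0.6-0.985\sin\alpha)_+\,d\alpha<0.2 .
\end{equation}

For the core put $W=Zw'-wZ'$, so that $W'=Z\lambda(w-w_0)$ and $|W|\ge|\theta'|$. The tail estimate gives
\[
|W(x_1)|\le|\lambda|\int_{x_1}^\infty r\,dx\le1.002\cdot\frac{1.015}{0.97}\cdot0.682<0.72 .
\]
By (\ref{speed}), $|dW/d\rho|\le(|\lambda|\rho+f)/(\rho-f)<1.2$ in the core. Hence $|\theta'|\le1.2\rho$ there, and
\begin{equation}\label{core}
\frac1g\int_0^{x_1}j'\,dx\ge\frac1{1.2}\int_{\arcsin0.6}^{\pi/2}(\sin\theta-0.6)\,d\theta>0.203 .
\end{equation}
Since $j(\infty)=0$, (\ref{tail}) and (\ref{core}) imply $j(0)<0$. Applied to the reflected wall they imply $j(0)>0$. So no wall exists.

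\subsubsection{Existence for $2g/3\le f\le g$}

By Sec.~\ref{shoot} it suffices to exclude symmetric walls with $w(0)=\pm i$. For such a wall $j(0)=0$ and $|j'|\le2g$. Hence $|\psi-\Psi|\le gx_1^2/0.36<0.52$ on $[0,x_1]$.

We use a minimum principle. By (\ref{XZ}), $X/Z$ has no negative local minimum where $gY\le f$, and its limit at infinity is positive. If $w(0)=-i$, then $Y<0$ on $[0,x_1]$, so $gY\le f$ everywhere. But $X/Z$ starts from $0$ and becomes negative, a contradiction. Let therefore $w(0)=i$.

{\it Step 1: $X,Y\ge0$.} While $\rho>f/g$ we have $j'>0$, so $\psi$ decreases from $\pi/2$ and $X\ge0$. Afterwards $gY\le f$, and the minimum principle keeps $X\ge0$. The same principle applied to $[Z^2(Y/Z)']'=Z(Y-gX)$ gives $Y\ge0$.

{\it Step 2: $X\le5f/4$.} Suppose $X$ exceeds $f$. Until it first does so, $X\le f\le\rho$. Hence $U\le0$, $X''\le X+g-f$ and $X\le(g-f)(\cosh x-1)$. So $X>f$ requires $\cosh x\ge3$, which implies $x>x_1$ and $Z\ge0.8$.

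On a maximal interval where $X>f$, the function $ZX'-XZ'$ increases by (\ref{XZ}). At the right end it is nonpositive, since $X'\le0\le Z'$ there. So $X/Z$ decreases on the interval, and $X\le f/0.8$.

{\it Step 3: the speed.} Write $Y=R\sin\beta$, $Z=R\cos\beta$ and $y=\sin\beta$. By Step 2, $R^2\ge0.993$ and $gX/R<0.005$. The function $P=YZ'-ZY'=-R^2\beta'$ obeys
\[
P'=-R^2\cos\beta\,(y-gX/R).
\]
Thus $P'<0$ where $y>0.005$, while $y(\infty)<0.005$. So $y$ decreases strictly from $1$ to $0.005$ and never exceeds this value again.

Where $P>0$ we have $(P^2)'\ge R^4(y^2)'\ge(y^2)'$. If $P>y$ at some point, $P$ could not tend to zero; hence $P\le y$. For $y>0.005$ we also have $(P^2)'\le R^4[(y-0.005)^2]'$, which integrates to $P\ge0.993(y-0.005)$. In summary,
\begin{equation}\label{two}
-\beta'\le1.01\,y\quad\text{everywhere},\qquad -\beta'\ge0.98\,y\quad\text{for }y\ge0.65 .
\end{equation}

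{\it Step 4: the torque balance.} Since $Y/X\to g<1/12$, there is a first point $x_2$ with $Y=X/12$. There $y<0.01$ and $j=X(X'/12-Y')\ge0$.

On $[0,x_2]$, Step 2 gives $gX^2/f\le\min(0.0062,\,0.94Y)$. By (\ref{cur}), therefore, $j'\le0$ where $y\le0.01$, and throughout
\[
j'/f\le\Phi(y)=1.5y^2-0.996y+0.0062 .
\]
On $[0.01,1]$ the polynomial $\Phi$ changes sign once, at $y=0.6577\ldots$. A primitive of $\Phi(\sin\beta)/\sin\beta$ is $-1.5\cos\beta-0.996\beta+0.0062\ln\tan(\beta/2)$. It shows that the positive part of this function has integral below $0.287$, and the negative part has integral below $-0.308$. With (\ref{two}),
\[
j(x_2)/f\le0.287/0.98-0.308/1.01<0 .
\]
This contradicts $j(x_2)\ge0$ and proves Theorem~\ref{t2}.

\subsection{The Branch of Walls}\label{branch}

For small $g$ we continue the static wall in a transverse field, as is done for travelling walls in \cite{LRS}. A suitable parameter lets the continuation pass through the fold.

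Rotate the plane so that $w(0)=1$. The pump $f$ in (\ref{ode}) becomes $\sigma+i\tau$, with $\sigma^2+\tau^2=f^2$. We regard $(\sigma,g)$ as given and $(\tau,b)$ as unknown. Write
\[
(X,Y,Z)=(\cos\eta\cos\chi,\ \sin\eta,\ \cos\eta\sin\chi),\qquad\chi(0)=\eta(0)=0 .
\]
For $g=\tau=b=0$ the static wall is $\eta=0$, $\chi'=c-\sigma$, where $c=\cos\chi$. Its linearization consists of the operators
\[
\cL_1=-\partial_x^2+1-2c^2+\sigma c,\qquad \cL_2=\cL_1+\sigma(2c-\sigma).
\]
Their potentials tend to $1-\sigma^2$ and $1$. With $\cB=\partial_x+\sin\chi$, direct calculation gives
\begin{equation}\label{ops}
\cL_1=\cB^\dagger\cB,\quad \cB\chi'=0,\quad \cB\cB^\dagger=-\partial_x^2+1-\sigma c,\quad
\cL_2c=\sigma,\quad\cL_2\sin\chi=\sin\chi .
\end{equation}
For $0\le\sigma<1$ we have $c\ge\sigma$, and hence $\cL_2\ge\cL_1+\sigma^2$.

We work with functions that are bounded together with two derivatives. The derivative of the stationary equation with respect to $(\chi,\eta,b,\tau)$ is
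\[
(u_1,u_2,b,\tau)\mapsto(-\cL_1u_1+bc,\ -\cL_2u_2+\tau),\qquad u_1(0)=u_2(0)=0 .
\]
It has Fredholm index zero. The first component is injective because $\int\chi'c\neq0$ and $\chi'(0)\ne0$. The second is injective for $\sigma>0$ because $\cL_2^{-1}1=c/\sigma$ does not vanish at $0$. For $\sigma=0$ it is injective because $\cL_2=\cL_1$ and $\int\chi'\ne0$.

The implicit function theorem gives a smooth, locally unique family of solutions for small $g$ and $-\sigma_0\le\sigma\le1-\varepsilon/2$, with some $\sigma_0>0$. Uniqueness and the symmetry $(x,Z,b)\to(-x,-Z,-b)$ show that $b=0$ and that the solutions are symmetric. They are $C^1$-close to the static wall, so they are walls. Complex conjugation shows that $\tau=g\hat\tau(\sigma,g)$ with $\hat\tau$ smooth and even in $g$.

At $\sigma=0$ we have $c=\chi'=\mathop{\rm sech}x$, and to first order $\cL_2\eta=gc+\tau$. Solvability requires $\hat\tau(0,0)=-\int c^2/\int c=-2/\pi$. The function
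\begin{equation}\label{fold}
f^2=\sigma^2+g^2\hat\tau(\sigma,g)^2
\end{equation}
has second derivative $2+O(g^2)$ in $\sigma$. Its minimum lies at $\sigma_c=O(g^2)$, where $f=(2g/\pi)[1+O(g^2)]$. The branch of Theorem~\ref{t3} is the part $\sigma\ge\sigma_c$.

It remains to exclude other walls at small $f$. By Lemma~\ref{l1}, any sequence of walls with $f,g\to0$ has uniformly decaying tails and bounded derivatives. A subsequence converges uniformly, with two derivatives, to a wall for $f=g=0$. For that wall $j$ and $|\m'|^2-|w|^2$ are conserved and vanish, so it is $(\mathop{\rm sech}x,\tanh x)$. By local uniqueness all walls with small $f$ and $g$ belong to our family. The minimum of (\ref{fold}) is therefore at $h_{c3}$. This proves Theorem~\ref{t3}(a), apart from the instability, which is shown in Sec.~\ref{wallstab}.

\section{Conclusions}

The two domains of \cite{MPS} are joined by an exact wall for all material parameters once $\gamma\le h<h_{c4}$. For the simulated parameters the lower critical field is confined to an interval of width $0.02$. Below it the pump cannot supply the angular momentum that the wall loses through damping. For small $\gamma/K$ the threshold is a fold, and the stripe with both its walls is an attractor of the full dynamics. Its width relaxes at a rate of order $1/L$, given in (\ref{rate}).

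Several questions remain open. The constant $g_0$ is not explicit, so Theorem~\ref{t3}, unlike Theorems~\ref{t1} and \ref{t2}, is not certified at the simulated value $g=0.059$. Stability immediately below $h_{c4}$ is not covered. The nonexistence result concerns single planar walls, and bubbles have not been treated.

\appendix
\section{Linear Stability Analyses}

Take a tangent perturbation $u(x)e^{\mu t}$, with wavenumber $k$ along the wall, and keep $b$ fixed. Let $\cJ=\m\times$. Since $\Pi(u\times\ez)=-Z\cJ u$, Eq.~(\ref{gil}) gives $\cT u=0$ with
\[
\cT=\cA+k^2+\mu(\Gamma+\cJ),\qquad \cA=\cH+gZ\cJ,\qquad \cH u=(1+U)u-\Pi(u''+u_z\ez).
\]
Here $\cH$ is symmetric, while $\cJ$ and $Z\cJ$ are antisymmetric. Let $\mu=\mu_r+i\mu_i$ with $\mu_r\ge0$, and let $\av{\cdot}$ denote the expectation in a normalized null vector. The real parts of $\overline\mu\av\cT$ and of $\av\cT$ give
\begin{align}
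\Gamma|\mu|^2+\mu_r(\av\cH+k^2)&\le g|\mu_i|\,|\av{Z\cJ}|,\label{A}\\
\av\cH+k^2+\Gamma\mu_r&\le|\mu_i|\,|\av\cJ| .\label{B}
\end{align}
If $\cT$ is merely not invertible on $L^2$, then $\cT$ or its adjoint has approximate null vectors. The adjoint has the same form, so the same inequalities hold with arbitrarily small errors.

\subsection{Homogeneous Solution}\label{homo}

In the domains $\cT$ reduces to $2\times2$ matrices $\cT_\pm$, with $\cH={\rm diag}(Z_0^2,1)$ in the polar frame. Hence $\av\cH>0$ and $\av\cH\ge Z_0|\av\cJ|$. Then (\ref{B}) gives $|\mu|\ge Z_0$, whereas (\ref{A}) gives $|\mu|\le\nu Z_0$. So for $\nu<1$ the matrices $\cT_\pm$ are invertible for all real $k$ and $\mu_r\ge0$.

The argument also applies to the two domains together, with weights $q$ and $1-q$ and coupled by the demagnetizing field. The coupling only adds a nonnegative term to $\cH$. Therefore, for $k=0$ and $\mu_r\ge0$,
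\begin{equation}\label{Xi}
K+\Xi(\mu)\ne0,\qquad \Xi=q\,\ez\cdot\cT_+^{-1}\Pi\ez+(1-q)\,\ez\cdot\cT_-^{-1}\Pi\ez .
\end{equation}
As $\Xi$ is real for real $\mu$ and vanishes at infinity, $K+\Xi(0)>0$.

Conversely, at $k=0$ we have $\det\cT_-=(Z_0^2+\Gamma\mu)(1+\Gamma\mu)+(\mu-gZ_0)^2$. This has a root with $\mu_r>0$ when $2\nu Z_0>1+Z_0^2$.

\subsection{Wall Solution}\label{wallstab}

In the orthonormal frame of $(\chi,\eta)$, $\cJ$ is a constant rotation by $\pm\pi/2$; the sign plays no role. Moreover $\cA=\cL+O(g)$, where $\cL={\rm diag}(\cL_1,\cL_2)$ and the remainder is a differential operator of first order. For $\sigma\ge\sigma_c$ it follows that $\cH\ge-Cg$. We need one fact about the undamped problem.

\begin{lemma}\label{l2}
Let $0\le\sigma<1$ and $0<\Omega<\sqrt{1-\sigma^2}$. The essential spectrum of
\[
\cL_\Omega=\begin{pmatrix}\cL_1+k^2&-\Omega\\-\Omega&\cL_2+k^2\end{pmatrix}
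\]
is positive, and its kernel does not contain both an even and an odd nonzero function.
\end{lemma}

{\it Proof.} The first claim follows from the limits of the potentials. The last identity in (\ref{ops}) has a solution that is positive for $x>0$, so $\cL_2\ge1$ on odd functions. On these,
\[
\cB\cB^\dagger-(1-\sigma^2)=-\partial_x^2-\sigma(c-\sigma)\ge-\partial_x^2-(2c-\sigma)(c-\sigma)=\cL_2-1\ge0 .
\]
Since $\cB$ reverses parity, $\cL_1\ge1-\sigma^2$ on even functions orthogonal to $\chi'$.

Replace $\cL_2$ by its lower bound $\cL_1+\sigma^2$. The resulting operator is positive definite on even pairs orthogonal to $\chi'$, and it has one positive direction among the pairs proportional to $\chi'$. So $\cL_\Omega$ has at most one nonpositive eigenvalue on even functions.

If there is an even null vector, then $\cL_\Omega\ge0$ on even functions. A real odd null vector $(u_1,u_2)$ would give the even function $(|u_1|,|u_2|)$ a nonpositive quadratic form. This function would be a null vector and hence smooth. Then $u(0)=u'(0)=0$, so $u=0$. \hfill$\square$

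Suppose Theorem~\ref{t3}(b) fails. Then there is a sequence $g\to0$, with $\sigma>\sigma_c$ and $\nu\le1-\varepsilon$, along which $\cT$ is not invertible at some $(\mu,k)\ne(0,0)$ with $\mu_r\ge0$.

{\it Step 1: $\mu$, $\Gamma\mu$ and $k$ tend to zero.} By (\ref{A}), $\Gamma|\mu|\le Cg$, so $\mu$ is bounded. By (\ref{B}), $k$ is bounded, and hence $u$ is bounded in $H^2$. Pass to a subsequence along which $\sigma$, $\mu$ and $k$ converge, and suppose $\lim\mu\neq0$. Then $(\cL+k^2+\mu\cJ)u\to0$. Pairing this with $\cJ u$ and using the Cauchy-Schwarz inequality shows that $\av\cL+k^2$ stays away from zero. Now (\ref{A}) gives $\mu_r\to0$, and then
\begin{equation}\label{gap}
\lim|\mu|\le(1-\varepsilon)\limsup|\av{Z\cJ}|<\sqrt{1-\sigma^2}.
\end{equation}
After multiplying $u_2$ by $\pm i$, the limiting operator is $\cL_\Omega$ with $\Omega=\lim|\mu|$. By Lemma~\ref{l2}, $u$ approaches its kernel, whose elements have a common parity. As $Z$ is odd, $\av{Z\cJ}\to0$, contradicting (\ref{gap}). Hence $\mu\to0$, and $k\to0$ by (\ref{B}).

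{\it Step 2: reduction.} Put $\kappa=k^2+\Gamma\mu$, so that $\cT=\cA+\kappa+\mu\cJ$, and let $\phi=\chi'/\|\chi'\|$ for the static wall. By (\ref{ops}), $\cL\ge1-\sigma$ on the orthogonal complement of $(\phi,0)$ and $(0,\phi)$ when $\sigma\ge0$. For small $\kappa$, $\mu$ and $g$ we can eliminate this complement, in $L^2$ and equally in $L^1$ or $L^\infty$. This leaves an analytic $2\times2$ Schur complement $M(\kappa,\mu)$, real for real arguments.

The reflection $\cS(u_1,u_2)(x)=(-u_1,u_2)(-x)$ commutes with $\cA$ and anticommutes with $\cJ$. So $M(\kappa,0)$ is diagonal and $\det M$ is even in $\mu$. Also $M_{11}(0,0)=0$, because $\cA\m'=0$. At $g=0$ we have $\det M=\mu^2+\kappa M_{22}$. Solving $\det M=0$ for $\mu^2$ therefore gives
\begin{equation}\label{disp}
\mu^2=-\kappa\,G(\kappa),\qquad G(0)=[1+O(g)]\,M_{22}(0,0),
\end{equation}
with $G$ analytic and real on the real axis.

If $\lim\sigma>0$, then $G(0)$ tends to $1/\av{\phi,\cL_2^{-1}\phi}>0$, and we set $\tilde G=G$. If $\lim\sigma=0$, then $G(\kappa)\to\kappa$. Hence $G=(\kappa+d)\tilde G$ with $\tilde G\to1$ and $d$ real, of the sign of $M_{22}(0,0)$.

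To find this sign, differentiate the stationary equation along the family and along rotations about $\ez$. For $v=(iw,0)+\tau\,\partial_\sigma\m$ the result is
\[
\cA v=(\sigma+\tau\,\partial_\sigma\tau)\,\Pi\vec e_Y=\tfrac12\,\partial_\sigma(f^2)\,\Pi\vec e_Y .
\]
As $\sigma,g\to0$, $v\to(0,\mathop{\rm sech}x)$ and $\Pi\vec e_Y\to(0,1)$. The reduction gives $M_{22}(0,0)=[\pi/4+o(1)]\,\partial_\sigma(f^2)$. So $d$ has the sign of $\sigma-\sigma_c$.

{\it Step 3: no small unstable root.} Let $\sigma>\sigma_c$. For real $\mu\ge0$ we have $\kappa\ge0$, and (\ref{disp}) forces $\mu=k=0$. Otherwise we may take $\mu_i>0$. Then $0<\arg\kappa\le\arg\mu\le\pi/2$ and $|\arg\tilde G|\le C\Im\kappa\le\frac12\arg\kappa$. If the factor $\kappa+d$ is present, its argument lies in $(0,\arg\kappa]$. Hence $\mu^2/(\kappa G)$ has an argument in $[-\pi/4,\pi)$ and cannot equal $-1$. This contradiction proves Theorem~\ref{t3}(b).

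For $\sigma$ slightly below $\sigma_c$ we have $d<0$. At $k=0$, Eq.~(\ref{disp}) becomes $\mu+\Gamma(d+\Gamma\mu)\tilde G=0$, which has a small positive root. This completes Theorem~\ref{t3}(a).

For $\sigma>\sigma_c$ the reduction also shows that the kernel of $\cA$ is spanned by $\m'$. The adjoint null vector $n$ is $(\phi,0)+O(g)$ in $L^1$, and $\cS n=-n$. Consequently
\begin{equation}\label{signs}
\av{n,\m'}>0,\qquad\av{n,\Pi\ez}>0,\qquad\av{n,\cJ\m'}=0 .
\end{equation}

\subsection{Stripe Solution}

Fix all parameters as in Theorem~\ref{t3}(c) and let $L\to\infty$. We construct half of the stripe on $I=[-(1-q)L/2,\,qL/2]$ with Neumann conditions, for $q$ in a compact subset of $(0,1)$. Its perturbations split into Neumann and Dirichlet problems on $I$, with $k\in2\pi\mathbb Z/L$. The demagnetizing field affects only the Neumann problem at $k=0$.

Besides $\cT$ we use the bordered operator
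\[
(u,E)\mapsto(\cT u-E\,\Pi\ez,\ u_z(0)).
\]
By (\ref{signs}) and $Z'(0)>0$, it is invertible on the line for $(\mu,k)$ near $(0,0)$.

Invertibility passes to long intervals, in the spirit of \cite{SS}. Precisely, where either operator is invertible on the line, its inverse on $I$ is bounded in the supremum norm. The bound is uniform for large $L$ and for $(\mu,k)$ in compact sets. If not, take normalized approximate null vectors. Their limit around $x=0$ is a bounded solution on the line, hence zero. Their limit around a point of maximum is then a nonzero bounded solution of a domain equation, on a line or a half-line. By reflection we may take it on a line, and this contradicts Sec.~\ref{homo}. Since the index is zero, the claim follows.

{\it Existence.} The wall satisfies the Neumann conditions on $I$ up to exponentially small errors. The implicit function theorem, with the bordered operator at $\mu=k=0$, gives an exact solution of (\ref{ode}) exponentially close to it. This solution is continuous in $q$ and has exponentially small $b$. Its mean is $\overline m_z=(2q-1)Z_0$ up to a similar error. The intermediate value theorem now solves $Kb=\delta-\overline m_z$, with $q$ as stated.

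{\it Spectrum away from zero.} The demagnetizing field adds the nonnegative term $K^{-1}\overline u_z\Pi\ez$ to $\cH$. By (\ref{A}) and (\ref{B}), any unstable $(\mu,k)$ lies in a bounded set independent of $L$. Outside a small neighborhood of $(0,0)$, $\cT$ is uniformly invertible on $I$. An eigenvalue could then arise only from the condition $K+\overline{\ez\cdot\cT^{-1}\Pi\ez}=0$. Far from the wall and the ends, $\cT^{-1}\Pi\ez$ approaches its domain values. The left side thus tends to $K+\Xi(\mu)$, which is nonzero by (\ref{Xi}).

{\it Spectrum near zero.} Solve $\cT u=E\,\Pi\ez$ with $u_z(0)=1$. On the line, $u=\m'/Z'(0)$ at $\mu=k=0$. Pairing with $n$ and using (\ref{signs}) gives
\[
E=C_1(\Gamma\mu+k^2)+O(|\mu|^2+k^4),\qquad C_1=\frac{\av{n,\m'}}{Z'(0)\av{n,\Pi\ez}}>0 .
\]
The solution on the line tends exponentially to constants. It therefore satisfies the boundary conditions on $I$ up to exponentially small errors, after boundary layers are added in the Dirichlet case. So $E$ changes on $I$ only by an exponentially small amount.

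Where the demagnetizing term is absent, the eigenvalues are the zeros of $E$. By Rouch\'e's theorem there is exactly one. It is $\mu=-k^2/\Gamma+O(k^4)$ up to an exponentially small error, and its real part is negative for $|k|\ge2\pi/L$. For the Dirichlet problem at $k=0$ this simple zero is the translation mode $\mu=0$.

For the Neumann problem at $k=0$ the eigenvalue condition is $KE+\overline u_z=0$. Up to exponentially small terms,
\[
\overline u_z=E\,\Xi(\mu)+\frac{4Z_0}{LZ'(0)}\,[1+O(\mu)] .
\]
Its only small root is
\begin{equation}\label{rate}
\mu=-\frac{4Z_0}{\Gamma C_1Z'(0)\,[K+\Xi(0)]}\,\frac1L+O(L^{-2})<0 .
\end{equation}

{\it Nonlinear stability.} We have shown that zero is a simple eigenvalue, due to translation, and that all other eigenvalues have negative real part. In the angles $(\chi,\eta)$, Eq.~(\ref{gil}) is a quasilinear parabolic system on a torus. Its diffusion matrix has the eigenvalues $1/(\Gamma\pm i)$, so it has maximal $L_p$ regularity.

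For such systems the following is known (Theorem 2.1 of \cite{PSZ}). Suppose an equilibrium lies on a $C^1$ manifold of equilibria whose tangent space is the kernel of the linearization. Suppose also that zero is semisimple and the remaining spectrum has negative real part. Then the equilibrium is stable, and nearby solutions converge exponentially to a point of the manifold. The translates of the stripe form such a manifold. This proves Theorem~\ref{t3}(c).

\end{document}
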